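# The Quantum Limit on Estimating Parameters of Classical Spacetimes at Fixed Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error with which parameters of a classical spacetime can be estimated by a free quantum field of large mean energy $E$. The optimization covers all states, ancillas, and measurements, and allows biased estimators and several parameters at once. The local minimax mean-square error is asymptotically $\kappa\hbar^2/E^2$. The constant $\kappa$ is coordinate independent and is given by the ground-state energy of a Schrödinger operator built from the stress-energy of classical solutions. The limit is attained with local displacements controlled by an ancilla. We evaluate it for proper time, displacement, gravitational-wave amplitude, and a cosmological scale factor.

## I. INTRODUCTION

A quantum field that crosses a region of spacetime carries away a record of the metric, and quantum mechanics limits how well that record can be read. Downes, van Meter, Knill, Milburn, and Caves [1] expressed this limit as a quantum Cramér-Rao bound. For a compactly supported perturbation $g_\theta$ and a locally unbiased estimator $\tilde\theta$, they found

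$$
\langle(\delta\tilde\theta)^2\rangle\langle(\Delta\hat P)^2\rangle\ge\frac{\hbar^2}{4},\qquad
\hat P=\frac12\int d\mu\,\hat T^{\mu\nu}\,\partial_\theta g_{\mu\nu}.
\tag{1.1}
$$

The quantum Fisher information behind such bounds has been computed and optimized for Gaussian and other families of probes [2–5]. Fröb and Much [6] recently obtained its exact, attainable form for measurements confined to a region.

These bounds depend on the probe state, and they give no limit when all states of a given energy are allowed. Superpose the vacuum with a coherent state of energy $E/\eta$, giving the latter probability $\eta$. The mean energy is $E$, but $\langle(\Delta\hat P)^2\rangle$ generically grows as $E^2/\eta$. The lower bound on the error in Eq. (1.1) can therefore be made arbitrarily small at fixed energy.

In optical phase estimation, this difficulty is resolved by requiring the estimate to work over a range of phases. The optimal error at mean photon number $\bar n$ is then asymptotically $1.376/\bar n$, with the constant set by a zero of the Airy function [7,8]. Górecki, Demkowicz-Dobrzański, and collaborators developed this approach for bounded generators and for several phases [9,10], and Chen and Yang formulated energy constraints for general protocols [11].

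The sharp mean-resource results of [7,8,10] concern a group of phase shifts, with the resource a function of the generators. A metric perturbation has neither property. It acts on infinitely many modes, creates pairs, and has unbounded generators that commute neither with the energy nor with each other.

In this paper we solve the estimation problem for such perturbations. Let $W\subset\mathbb R^d$ be the closed convex hull of the vectors with components $\frac12\int d\mu\,T^{\mu\nu}\partial_jg_{\mu\nu}$, taken over classical solutions of energy at most one. Let $\varepsilon(p)$ be the least $\ell\ge0$ with $p\in\ell W$. We show that the optimal mean-square error for $d$ parameters is

$$
\big\langle|\tilde\theta-\theta|^2\big\rangle\simeq\frac{4\mu^3}{27}\,\frac{\hbar^2}{E^2},\qquad
\mu=\inf\operatorname{spec}\big(-\nabla_p^2+\varepsilon(p)\big).
\tag{1.2}
$$

No large-mean-field assumption is made about the state, and no vacuum contribution is discarded. As in [1], the metric is classical and there is no back action. The energy $E$ is that of the incoming field, and the apparatus acts only before and after the perturbation. We set $\hbar=c=1$ except in the examples.

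Section II sets up the estimation problem, and Sec. III describes the response of the field to the metric. Section IV states the precise form of Eq. (1.2) and proves it. Section V treats coordinate independence. Sections VI–VIII give applications, and Sec. IX concludes. The field-theoretic estimates are proved in two appendices.

## II. QUANTUM ESTIMATION THEORY

A probe with Hamiltonian $\hat H\ge0$ is prepared, together with an arbitrary ancilla, in a state $\psi$. We can take $\psi$ to be pure by enlarging the ancilla. The probe undergoes a unitary $\hat U_\theta$, with $\theta\in\mathbb R^d$. A joint positive-operator-valued measurement then returns an estimate $\tilde\theta$. Our figure of merit is the minimax error on a window of radius $r$,

$$
\sigma^2(E,r)=\inf_{\langle\hat H\rangle\le E}\ \inf_{\text{measurements}}\ \sup_{|\theta|\le r}\big\langle|\tilde\theta-\theta|^2\big\rangle_\theta .
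\tag{2.1}
$$

We bound it by a Fourier argument familiar from covariant estimation [8,12], in a form that needs no group structure. Let $b$ be real and supported in the window, with $\int b^2=1$. Define

$$
\Psi(\theta)=b(\theta)\hat U_\theta\psi,\qquad
\tilde\Psi(p)=\Big(\frac{E}{2\pi}\Big)^{d/2}\!\int d\theta\,e^{-iEp\cdot\theta}\Psi(\theta),\qquad
f(p)=\|\tilde\Psi(p)\|,
\tag{2.2}
$$

so that $\int f^2=1$. By Naimark's theorem, the estimate can be represented by commuting self-adjoint operators $\hat x_j$ on a larger space. Under the Fourier transform, $E(\hat x-\theta)$ becomes $e^{-iEp\cdot\hat x}(-i\nabla_p)e^{iEp\cdot\hat x}$. Hence

$$
E^2\!\int d\theta\,b^2\big\langle|\tilde\theta-\theta|^2\big\rangle_\theta
=\int dp\,\big\|\nabla_p\big(e^{iEp\cdot\hat x}\tilde\Psi\big)\big\|^2
\ge\int dp\,|\nabla f|^2 .
\tag{2.3}
$$

The last step holds because the norm of a vector changes no faster than the vector does. The left side is at most $E^2$ times the worst-case error. It remains to find how the energy restricts $f$.

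## III. RELATIVE CAUCHY EVOLUTION

We make the following assumptions.

1. The $g_\theta$ form a smooth family of globally hyperbolic metrics on $\mathbb R\times\Sigma$, for $\theta$ near zero. The surfaces of constant $t$ are spacelike Cauchy surfaces.
2. Each $g_\theta$ equals $g_0$ outside a fixed compact subset of $(0,t_1)\times\Sigma$.
3. For $t\le0$, $g_0=-dt^2+\gamma$, with $\gamma$ independent of time. This defines the incoming energy. For $t>0$, $g_0$ is otherwise arbitrary.
4. If $(\Sigma,\gamma)$ is Euclidean $\mathbb R^3$, the probe is the electromagnetic field or a minimally coupled real scalar field of mass $m\ge0$. Otherwise $\Sigma$ is compact and the probe is such a scalar field with $m>0$.

We allow a fixed number $N$ of copies of the field, arbitrarily entangled and sharing the energy $E$. They can represent different species or repeated runs.

A classical solution is labeled by its amplitude at $t=0$,

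$$
z=(\omega^{1/2}\phi+i\omega^{-1/2}\dot\phi)/\sqrt2,\qquad\omega=(m^2-\nabla^2)^{1/2},
$$

and has energy $H(z)=\langle z,\omega z\rangle$. For the electromagnetic field, $\phi$ is the transverse vector potential in Heaviside-Lorentz units.

The relative Cauchy evolution $R_\theta$ [13] propagates a solution to $t_1$ with $g_\theta$ and back with $g_0$. It is real-linear and symplectic. The derivative of the instantaneous Hamiltonian with respect to $\theta_j$ is $-\frac12\int d^3x\sqrt{-g}\,T^{\mu\nu}\partial_jg_{\mu\nu}$. Hamilton's equations therefore give

$$
R_\theta^{-1}\partial_jR_\theta\,z=i\big(A_j(\theta)z+K_j(\theta)\bar z\big),
\tag{3.1}
$$

where the symmetric operator $A_j$ and the symmetric kernel $K_j$ are defined by

$$
Q_j(\theta;z)\equiv\frac12\int d\mu\,T^{\mu\nu}\partial_jg_{\mu\nu}
=\langle z,A_jz\rangle+\operatorname{Re}\langle z,K_j\bar z\rangle .
\tag{3.2}
$$

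Here $T^{\mu\nu}$ is evaluated on the solution in $g_\theta$ with incoming amplitude $z$. We write $Q(z)$ for $Q(0;z)$ and define the *response set* and its support function,

$$
W=\overline{\operatorname{conv}}\,\{Q(z):H(z)\le1\},\qquad w(n)=\max_{p\in W}n\cdot p .
\tag{3.3}
$$

Appendix A shows that $Q$ is continuous in the energy norm. Thus $W$ is compact, and it suffices to use solutions with smooth, compactly supported Cauchy data. The set $W$ contains the origin and does not depend on $N$.

On the incoming Fock space, $\hat H$ is the normally ordered Hamiltonian. The displacement operators obey

$$
\hat D(y)\hat D(z)=e^{-i\operatorname{Im}\langle y,z\rangle}\hat D(y+z).
$$

The evolution is implemented by unitaries satisfying $\hat U_\theta\hat D(z)\hat U_\theta^\dagger=\hat D(R_\theta z)$; see [14] and Appendix B. We fix their phase by $\langle0|\hat U_\theta|0\rangle>0$.

The lower bound uses only the following three properties, which are proved in the appendices.

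**(P1)** For $\psi\in\operatorname{Dom}\hat H$, $\partial_j\hat U_\theta\psi=i\hat U_\theta\hat P_j(\theta)\psi$. The $\hat P_j(\theta)$ are symmetric, and $\hat P_j(\theta)(\hat H+1)^{-1}$ is bounded and norm continuous in $\theta$.

**(P2)** For $\varphi,\psi\in\operatorname{Dom}\hat H$ and $\hat P_j=\hat P_j(0)$,

$$
\big|\langle\hat H\varphi,\hat P_j\psi\rangle-\langle\hat P_j\varphi,\hat H\psi\rangle\big|\le C\|\varphi\|\,\|(\hat H+1)\psi\| .
$$

**(P3)** For every $n\in\mathbb R^d$ and $\delta>0$, there is a constant $C_{n,\delta}$ such that

$$
n\cdot\hat P\le\big(w(n)+\delta\big)\hat H+C_{n,\delta}.
$$

The operators $\hat P_j$ are the normally ordered generators of Eq. (1.1). Property (P3) is a quantum energy inequality whose slope is arbitrarily close to the classical one.

## IV. ESTIMATION OF SPACETIME PERTURBATIONS

### A. The quantum limit

Define the energy cost of a response $p$ by

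$$
\varepsilon(p)=\inf\{\ell>0:p\in\ell W\}\in[0,\infty],
$$

and let

$$
\kappa=\inf\Big\{\int|\nabla f|^2\ :\ \int f^2=1,\ \int\varepsilon f^2\le1\Big\}.
\tag{4.1}
$$

Dilating $f$ shows that $\kappa$ is the infimum of $(\int|\nabla f|^2)(\int\varepsilon f^2)^2$ over normalized $f$. Optimizing the same dilation in the Rayleigh quotient of $-\nabla^2+\varepsilon$ gives $\kappa=4\mu^3/27$, as in Eq. (1.2).

The constant is finite exactly when $W$ has an interior, that is, when the quadratic forms $Q_j$ are linearly independent.

Write $\sigma_N^2$ for the error (2.1) with $N$ copies of the field. Under the assumptions of Sec. III, our main result consists of three statements.

**(i)** For every $N$, and all windows with $Er_E\to\infty$, including fixed windows,

$$
\liminf_{E\to\infty}E^2\sigma_N^2(E,r_E)\ge\kappa .
\tag{4.2}
$$

**(ii)** If $N\ge d$, $Er_E\to\infty$, and $E^{3/4}r_E\to0$, then

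$$
\lim_{E\to\infty}E^2\sigma_N^2(E,r_E)=\kappa .
\tag{4.3}
$$

In particular, one field suffices for one parameter.

**(iii)** If $\kappa<\infty$, then for every $\delta>0$ there are $N$ and $r>0$, both independent of $E$, such that

$$
\limsup_{E\to\infty}E^2\sigma_N^2(E,r)\le\kappa+\delta .
\tag{4.4}
$$

Statement (iii) shows that approaching the limit does not require prior knowledge that improves with $E$.

### B. Lower bound

The idea is that a state of energy at most $\ell E$ has its distribution $f^2$ asymptotically confined to $\ell W$.

Shrinking the window can only reduce the error, so we may assume $r_E\to0$. In Eq. (2.2) take $b(\theta)=r_E^{-d/2}b_0(\theta/r_E)$, with $b_0$ smooth and fixed. Consider any sequence of protocols with $E\to\infty$ and $\langle\hat H\rangle\le E$.

Let $\hat L=\hat H/E$, and let $\hat F_\ell$ be the spectral projector onto $\hat L\le\ell$. Fix $n\in\mathbb R^d$ and $\ell,\delta>0$, and put

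$$
\hat G=n\cdot\hat P/E,\qquad\hat G'=\hat F_{\ell+2\delta}\,\hat G\,\hat F_{\ell+2\delta}.
$$

By (P1), $\hat G'$ is bounded uniformly in $E$. By (P2), $\|[\hat L,\hat G]\hat F_a\|=O(1/E)$ for each fixed $a$. By (P3),

$$
\hat G'\le\big(w(n)+\delta\big)(\ell+2\delta)+O(1/E).
\tag{4.5}
$$

We first show that $\hat G'$ generates the evolution of the part of the state with $\hat L\le\ell$. For any $\hat X$ with $\hat X\hat F_a$ bounded,

$$
\|(1-\hat F_{a+\delta})\hat X\hat F_a\|\le\delta^{-1}\|[\hat L,\hat X]\hat F_a\| .
\tag{4.6}
$$

To see this, call the operator on the left $\hat Y$. It satisfies $\hat L\hat Y=\hat Y\hat L+(1-\hat F_{a+\delta})[\hat L,\hat X]\hat F_a$. Equation (4.6) follows from $\|\hat L\hat Y\|\ge(a+\delta)\|\hat Y\|$ and $\|\hat Y\hat L\|\le a\|\hat Y\|$.

Apply Eq. (4.6) to $\hat X=\hat G$ and to $\hat X=e^{iu\hat G'}$, using $\|[\hat L,e^{iu\hat G'}]\|\le|u|\,\|[\hat L,\hat G']\|$. For bounded $u$, this gives

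$$
\|(1-\hat F_{\ell+2\delta})\hat G\hat F_{\ell+\delta}\|=O(1/E),\qquad
\|(1-\hat F_{\ell+\delta})e^{iu\hat G'}\hat F_\ell\|=O(1/E).
\tag{4.7}
$$

Let $\psi_\ell=\hat F_\ell\psi$ and $\xi_u=e^{iu\hat G'}\psi_\ell$. The vector $\xi_u$ lies in the range of $\hat F_{\ell+2\delta}$, so $(\hat G-\hat G')\xi_u=(1-\hat F_{\ell+2\delta})\hat G\xi_u$. Splitting $\xi_u$ with $\hat F_{\ell+\delta}$ and using Eq. (4.7), we obtain

$$
\|(\hat G-\hat G')\xi_u\|=O(1/E).
$$

By (P1),

$$
\frac{d}{dv}\,\hat U_{\theta+vn/E}\,\xi_{u-v}
=i\hat U_{\theta+vn/E}\Big[\frac{n\cdot\hat P(\theta+vn/E)}{E}-\hat G'\Big]\xi_{u-v}.
$$

Since $\hat P_j(\theta)(\hat H+1)^{-1}$ is continuous and $r_E\to0$, the right side tends to zero uniformly for $|\theta|\le r_E$ and $|v|\le|u|$. Integrating over $v$ gives

$$
\hat U_{\theta+un/E}\,\psi_\ell=\hat U_\theta\,e^{iu\hat G'}\psi_\ell+o(1).
\tag{4.8}
$$

Now form $\tilde\Psi_\ell$ from $\psi_\ell$ as in Eq. (2.2). For each fixed $u$,

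$$
\begin{aligned}
\int dp\,e^{iun\cdot p}\|\tilde\Psi_\ell(p)\|^2
&=\int d\theta\,b(\theta)\,b(\theta+un/E)\,\langle\hat U_\theta\psi_\ell,\hat U_{\theta+un/E}\psi_\ell\rangle\\
&=\langle\psi_\ell,e^{iu\hat G'}\psi_\ell\rangle+o(1).
\end{aligned}
\tag{4.9}
$$

The last step uses Eq. (4.8) and $Er_E\to\infty$.

The spectral measures of $\hat G'$ lie in a fixed compact interval, so every subsequence has a weakly convergent subsequence. By Lévy's continuity theorem, the distribution of $n\cdot p$ in $\tilde\Psi_\ell$ has the same limit. Equation (4.5), with $\delta$ arbitrarily small, then shows that the weight of $\tilde\Psi_\ell$ in any half-space $n\cdot p>\ell w(n)+\eta$, with $\eta>0$, tends to zero.

Finitely many such half-spaces cover the complement $S$ of any given neighborhood of the compact convex set $\ell W$. Since $\|\tilde\Psi-\tilde\Psi_\ell\|_{L^2}=\|(1-\hat F_\ell)\psi\|$, the triangle inequality gives

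$$
\int_S f_E^2\le\Pr\nolimits_E(\hat L>\ell)+o(1),
\tag{4.10}
$$

where we now display the dependence on $E$.

Suppose the left side of Eq. (4.2) is finite, and pass to a sequence of protocols that realizes it. By Eq. (2.3), the $f_E$ are bounded in the Sobolev space $H^1$. They are tight by Eq. (4.10), because $\Pr_E(\hat L>\ell)\le1/\ell$. By Rellich's theorem, a subsequence converges strongly in $L^2$ and weakly in $H^1$ to a normalized function $f$.

Shrinking the neighborhood in Eq. (4.10) gives $\int_{\varepsilon>\ell}f^2\le\liminf\Pr_E(\hat L>\ell)$. Fatou's lemma now yields

$$
\int\varepsilon f^2=\int_0^\infty d\ell\int_{\varepsilon>\ell}f^2\le\liminf\langle\hat L\rangle\le1 .
$$

Thus $f$ is admissible in Eq. (4.1), and $\kappa\le\int|\nabla f|^2\le\liminf\int|\nabla f_E|^2$. With Eq. (2.3), this proves (i).

### C. Attaining the limit

Assume $\kappa<\infty$. Let $\mathcal C$ be the interior of the cone on which $\varepsilon$ is finite. Given $\delta>0$, choose a real, normalized $f\in C_c^\infty(\mathcal C)$ with

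$$
\int|\nabla f|^2<\kappa+\delta,\qquad\delta'\equiv1-\int\varepsilon f^2>0 .
$$

To obtain one, translate a near-minimizer by a small vector in $\mathcal C$, cut it off, mollify it, and dilate it slightly. The potential term is controlled because $\varepsilon$ is subadditive and is continuous on $\mathcal C$.

Next, approximate $W$ from inside by polytopes. This gives finitely many unit-energy solutions $z_1,\dots,z_J$, with smooth compactly supported data, such that every $p$ near $\operatorname{supp}f$ can be written as

$$
p=\sum_i s_i\,Q(z_i),\qquad s_i\ge0,\qquad\sum_i s_i<\varepsilon(p)+\delta' .
\tag{4.11}
$$

Minimizing $\sum_i s_i$ is a linear program with $d$ equality constraints. It has an optimal solution with at most $d$ nonzero coefficients. Put the corresponding amplitudes $\sqrt{s_i}\,z_i$ into separate copies of the field. The resulting piecewise continuous amplitude $z(p)$ satisfies $Q(z(p))=p$ and $H(z(p))<\varepsilon(p)+\delta'$.

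Using an ancilla with orthogonal states $|p\rangle$, prepare

$$
\psi=\int dp\,f(p)\,|p\rangle\otimes\hat D\big(\sqrt E\,z(p)\big)|0\rangle .
\tag{4.12}
$$

Its mean energy is at most $E$. After the perturbation, apply the controlled displacement $\hat D(-\sqrt E\,z(p))$. The component along $|p\rangle$ becomes

$$
f(p)\,e^{iE\operatorname{Im}\langle z,R_\theta z\rangle}\,
\hat D\big(\sqrt E\,(R_\theta-1)z\big)\,\hat U_\theta|0\rangle .
\tag{4.13}
$$

By Eqs. (3.1) and (3.2), $\operatorname{Im}\langle z,R_\theta z\rangle=\theta\cdot p+O(r^2)$. Also $\|(R_\theta-1)z\|=O(r)$ and $\|\hat U_\theta|0\rangle-|0\rangle\|=O(r)$. For $Er^2\le1$, the state (4.13) is therefore within $O(\sqrt E\,r)$ of

$$
f(p)\,e^{iE\theta\cdot p}\,|0\rangle .
$$

To this accuracy the field has returned to the vacuum, leaving the parameter in the phase of the ancilla.

Measure $-i\nabla_p/E$ and project the outcome onto the window. For the limiting state, the mean-square error is at most $\int|\nabla f|^2/E^2$. The projected error never exceeds $2r$, so for the actual state

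$$
\big\langle|\tilde\theta-\theta|^2\big\rangle^{1/2}\le\frac{\sqrt{\kappa+\delta}}{E}+O(\sqrt E\,r^2).
$$

The last term is $o(1/E)$ when $r=o(E^{-3/4})$. Together with (i), this proves (ii).

Both displacements have compactly supported Cauchy data. They can therefore be performed in bounded regions before and after the perturbation.

### D. Windows of fixed size

For (iii), use one copy of the field for each $z_i$, and choose the $s_i(p)$ in Eq. (4.11) smooth and strictly positive. Such a choice exists locally, because $p$ is interior to the cone spanned by the $Q(z_i)$. The conditions on the $s_i$ are convex, so a partition of unity gives a global choice. Then $z(p)$ is smooth.

Prepare the state (4.12) with energy $E'$. Suppose that a preliminary estimate $\vartheta$, lying in the window, is available at readout, and put $\Delta=\theta-\vartheta$.

The map $p\mapsto q=Q(\vartheta;z(p))$ differs from the identity by $O(r)$, together with its derivatives. For small $r$, we can use $q$ to label the ancilla basis. This changes $\|\nabla f\|$ by a factor $1+O(r)$.

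Undo the displacement with $\hat D(-\sqrt{E'}R_\vartheta z)$. In Eq. (4.13), the phase is now

$$
E'\operatorname{Im}\langle R_\vartheta z,R_\theta z\rangle=E'\big[\Delta\cdot q+O(|\Delta|^2)\big],
$$

and the residual displacement is $\zeta=\sqrt{E'}(R_\theta-R_\vartheta)z=O(\sqrt{E'}|\Delta|)$. Both estimates also hold after differentiation in $q$. The state $\hat U_\theta|0\rangle$ has bounded mean particle number, so

$$
\|\nabla_q\hat D(\zeta)\hat U_\theta|0\rangle\|\le C\|\nabla_q\zeta\|\,(1+\|\zeta\|).
$$

Take $\tilde\theta=\vartheta-i\nabla_q/E'$. Applying $-i\nabla_q/E'-\Delta$ to the final state gives, for fixed $\vartheta$,

$$
\big\langle|\tilde\theta-\theta|^2\big\rangle^{1/2}\le
\frac{(1+Cr)\|\nabla f\|}{E'}+\frac{C|\Delta|}{\sqrt{E'}}+C|\Delta|^2 .
\tag{4.14}
$$

Now prepare three independent blocks of fields, with energies $\eta E$, $\eta E$, and $(1-2\eta)E$, and read them in order. Constants $C_\eta$ below are independent of $E$ and of small $r$.

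The first block consists of coherent states proportional to $d$ solutions $z_i$ with linearly independent $Q(z_i)$. Homodyne detection gives Gaussian outcomes of bounded variance, with means proportional to $\sqrt{\eta E}\operatorname{Im}\langle z_i,R_\theta z_i\rangle$. On a small window, the map from $\theta$ to these means has a Lipschitz inverse. The least-squares estimate therefore has $\langle|\Delta|^4\rangle\le C_\eta/E^2$.

The second block uses this estimate in Eq. (4.14). By Minkowski's inequality, the new estimate has $\langle|\Delta|^2\rangle\le C_\eta^2/E^2$. After projection onto the window, it also has $\langle|\Delta|^4\rangle\le4r^2C_\eta^2/E^2$.

Equation (4.14) for the third block then gives

$$
\limsup_{E\to\infty}E\,\sigma_N(E,r)\le\frac{(1+Cr)\sqrt{\kappa+\delta}}{1-2\eta}+2CC_\eta r ,
$$

with $N=d+2J$. Choosing first $\delta$, then $\eta$, and then $r$ small proves (iii).

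## V. COORDINATE INDEPENDENCE AND CURVATURE

Let $h^{(j)}_{\mu\nu}=\partial_jg_{\mu\nu}|_{\theta=0}$. A parameter-dependent diffeomorphism, compactly supported in $(0,t_1)\times\Sigma$, adds $\nabla_\mu X_\nu+\nabla_\nu X_\mu$ to $h^{(j)}_{\mu\nu}$. Stress-energy conservation leaves $Q_j$ unchanged. Thus $W$ and $\kappa$ are exactly coordinate independent.

On a Minkowski background, curvature guarantees that $\kappa$ is finite. Suppose a linear combination $h_{\mu\nu}$ of the perturbations has $Q\equiv0$. Its pair kernel $K$ then vanishes.

Take two waves with total four-momentum $q$, where $-q^2>4m^2$. In the rest frame of $q$, they have frequency $\omega$ and wave vectors $\pm k\mathbf n$. For the scalar field, their cross term in $T^{\mu\nu}$ is purely spatial and proportional to $k^2n_in_j-\omega^2\delta_{ij}$. Its contraction with the Fourier transform $\tilde h_{ij}(q)$ vanishes for all $\mathbf n$. This forces $\tilde h_{ij}\propto\delta_{ij}$, and then $\tilde h_{ij}=0$ because $k^2\ne3\omega^2$.

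For two electromagnetic waves with the same polarization $\mathbf e$, the cross term is proportional to $e_ie_j-e'_ie'_j$, where $\mathbf e'=\mathbf n\times\mathbf e$. This forces $\tilde h_{ij}\propto\delta_{ij}$.

So $\tilde h_{\mu\nu}(q)$ is pure gauge in the scalar case, and pure gauge plus a multiple of $\eta_{\mu\nu}$ in the electromagnetic case. The Fourier transform of the linearized Riemann tensor, or respectively of the Weyl tensor, vanishes on an open set. It is analytic, so it vanishes everywhere.

Hence a scalar probe achieves error proportional to $1/E$ whenever the perturbations have linearly independent linearized Riemann tensors. An electromagnetic probe does so whenever they have linearly independent linearized Weyl tensors.

## VI. SIMPLE EXAMPLES

### A. Estimation of a single parameter

For $d=1$, write $W=[-\lambda_-,\lambda_+]$. The potential is $p/\lambda_+$ for $p>0$ and $|p|/\lambda_-$ for $p<0$. The ground state is an Airy function on each side. For $\lambda_\pm>0$, matching at the origin shows that $\mu$ is the least positive root of

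$$
\lambda_-^{1/3}\operatorname{Ai}'(x_+)\operatorname{Ai}(x_-)+\lambda_+^{1/3}\operatorname{Ai}'(x_-)\operatorname{Ai}(x_+)=0,
\qquad x_\pm=-\mu\lambda_\pm^{2/3}.
\tag{6.1}
$$

The one-sided and symmetric cases are

$$
\sigma\simeq\frac{k_{\rm I}\,\hbar}{\lambda E}\quad\text{for }W=[0,\lambda],\qquad
\sigma\simeq\frac{k_{\rm II}\,\hbar}{\lambda E}\quad\text{for }W=[-\lambda,\lambda].
\tag{6.2}
$$

Here $k_{\rm I}=2(2.338\ldots/3)^{3/2}\approx1.376$ and $k_{\rm II}=2(1.018\ldots/3)^{3/2}\approx0.396$ involve the first zeros of $\operatorname{Ai}$ and $\operatorname{Ai}'$. These are the constants known from phase estimation [7,8].

There is also a bound valid at every energy. By (P1), we can choose $c_0,c_1\ge0$ with $\|\hat P(\theta)\psi\|\le\|(c_1\hat H+c_0)\psi\|$ throughout the window. Take $b=r^{-1/2}\cos(\pi\theta/2r)$ there. The isometry $\psi\mapsto\Psi$ of Eq. (2.2) then satisfies

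$$
\|\partial_\theta\Psi\|\le\|(c_1\hat H+c_0+\pi/2r)\psi\| .
$$

The Heinz interpolation inequality gives $E\int|p|f^2\le c_1E+c_0+\pi/2r$. Combining this with Eq. (2.3) and $(\int f'^2)(\int|p|f^2)^2\ge k_{\rm II}^2$, we find, with $\hbar=1$,

$$
\sigma(E,r)\ge\frac{k_{\rm II}}{c_1E+c_0+\pi/2r}.
\tag{6.3}
$$

### B. Estimation of proper time and displacement

On Minkowski spacetime, let $a(t)\ge0$ be smooth and supported in $(0,t_1)$, with $\int a\,dt=\tau$. Let $0\le\chi(\mathbf x)\le1$ be a bump function equal to one on a ball of radius greater than $t_1$.

For $g_{00}=-1+2\theta a\chi$, a clock at the center loses proper time $\theta\tau$ to first order. The response $Q=\int d^4x\,a\chi T^{00}$ lies between zero and $\tau H$. The upper value is reached by waves that remain inside the ball. Thus $W=[0,\tau]$, and the optimal error in proper time is $k_{\rm I}\hbar/E$.

For $g_{0i}=\theta_ia\chi$, the central region is displaced by a vector of length $|\theta|\tau$. The response is $Q_i=\int d^4x\,a\chi T^{0i}$. The dominant energy condition gives $|Q|\le\tau H$, and short-wavelength packets approach equality in every direction. Hence $W$ is the ball of radius $\tau$.

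The ground state of $-\nabla^2+|p|$ in three dimensions is $\operatorname{Ai}(|p|-\mu)/|p|$, with $\operatorname{Ai}(-\mu)=0$. The total error for all three components of the displacement is therefore $k_{\rm I}\hbar/E$. For one component alone it is $k_{\rm II}\hbar/E$.

## VII. QUANTUM-LIMITED GRAVITATIONAL-WAVE DETECTION

Following the broadband idealization of [1], we treat the strain as uniform over the probe during a finite observation time:

$$
g_{xx}=1+\theta\,a(t)\chi(\mathbf x/\rho),\qquad g_{yy}=1-\theta\,a(t)\chi(\mathbf x/\rho).
$$

Here $a$ is as in Sec. VI B, $0\le\chi\le1$ is spherically symmetric and equals one on the unit ball, and $\rho$ is the size of the region. For an electromagnetic probe,

$$
Q=\frac12\int d^4x\,a\chi\,\big(E_y^2+B_y^2-E_x^2-B_x^2\big).
\tag{7.1}
$$

The energy density is $\frac12(\mathbf E^2+\mathbf B^2)$, so $|Q|\le\tau H$. A quarter turn about the $z$ axis reverses the sign of $Q$. Thus $W=[-\lambda,\lambda]$ with $\lambda\le\tau$.

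This bound is approached as $\rho\to\infty$. Take initial data $\mathbf B=0$ and $\mathbf E=\mathbf e(\mathbf x/\rho)$, where $\mathbf e=(-\partial_yu,\partial_xu,0)$ and $u$ is supported inside the unit ball. During the observation, the field changes by a relative amount $O(t_1/\rho)$ in energy norm. Therefore

$$
\frac QH\to\tau\,\frac{\int(e_y^2-e_x^2)}{\int(e_y^2+e_x^2)} .
$$

The right side approaches $\tau$ when $u$ oscillates rapidly in $x$. The optimal strain error for a large region is consequently

$$
\sigma\simeq0.396\,\frac{\hbar}{E\tau}.
\tag{7.2}
$$

For a region of any size, no state or measurement does asymptotically better.

For comparison, the coherent-state result of [1] is $\sigma=(\hbar/\omega\tau^2E)^{1/2}$, and its improvement by squeezing is computed there under a large-mean-field assumption. Equation (7.2) is the limit to all such improvements.

Running waves along $x$ and $y$ have $Q=\pm\tau H/2$. Using them in the scheme of Sec. IV C gives twice the error (7.2). The additional factor of two comes from fields that vary slowly during the observation, for which the pair term in Eq. (3.2) contributes as much as the phase shift.

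If the cross polarization is estimated as well, rotational symmetry makes $W$ a disk of radius $\lambda$. The total error is then $2(\mu_2/3)^{3/2}\hbar/\lambda E$, where $\mu_2$ is the ground-state energy of $-\nabla^2+|p|$ in the plane.

## VIII. OTHER APPLICATIONS

Consider a transient change of scale in a closed universe, $g_\theta=e^{2\theta a(t)}(-dt^2+\gamma)$, where $a$ is smooth and supported in $(0,t_1)$. For a massive scalar probe,

$$
Q=\int d\mu\,a\,\big(\dot\phi^2-|\nabla\phi|^2-2m^2\phi^2\big).
$$

Both $Q$ and $H$ are sums over real spatial eigenmodes. A mode of frequency $\omega$ and phase $\alpha$ has

$$
\frac QH=-\int dt\,a(t)\Big[\frac{m^2}{\omega^2}+\Big(2+\frac{m^2}{\omega^2}\Big)\cos(2\omega t+2\alpha)\Big].
$$

With $\tilde a(\nu)=\int dt\,a(t)e^{i\nu t}$, optimization over modes and phases gives

$$
\lambda_\pm=\sup_\omega\Big[\Big(2+\frac{m^2}{\omega^2}\Big)|\tilde a(2\omega)|\mp\frac{m^2}{\omega^2}\,\tilde a(0)\Big].
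\tag{8.1}
$$

Equation (6.1) then gives the quantum limit. The first term in Eq. (8.1) describes parametric amplification, and the second a shift of the mode frequency.

## IX. CONCLUSION

We have determined the leading-order precision with which free bosonic fields of given mean energy can estimate a compactly supported metric perturbation. The answer depends on the spacetime only through the classical response set $W$, and it is attained by local operations with an ancilla.

The lower bound applies to any theory satisfying (P1)–(P3), although we have verified these properties only for the fields of Sec. III. We have not determined whether the limit is attainable with fewer than $d$ copies of the field. Loss, control applied during the perturbation, noncompact perturbations, and gravitational back action also lie outside the result.

## Appendix A: Regularity of the classical evolution

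Put $v=(1+\omega^{-1})^{1/2}$ and define

$$
\|(A,K)\|_*=\|\omega^{-1/2}A\omega^{-1/2}\|+\|A(\omega+\omega^2)^{-1/2}\|+\|vKv\|_{\rm HS},
\tag{A1}
$$

where HS denotes the Hilbert-Schmidt norm. Call $z$ smooth if it lies in the domain of every positive power of $\omega$. We prove the following.

- **(a)** $R_\theta$ is bounded and preserves smooth vectors, and $R_\theta z$ is smooth in $\theta$ for smooth $z$. The antilinear part of $R_\theta^{-1}R_{\theta'}$ is smooth in $(\theta,\theta')$ in Hilbert-Schmidt norm.
- **(b)** The pair $(A_j(\theta),K_j(\theta))$ has finite norm (A1) and is continuous in $\theta$ in that norm. The pair $([\omega,A_j],\,\omega K_j+K_j\omega)$ also has finite norm.

We first treat a normally hyperbolic equation with any number of components, which for $t\le0$ reduces to decoupled scalar equations. When $\Sigma=\mathbb R^3$, finite propagation speed lets us make $g_0$ Minkowskian at large distances without changing $R_\theta$.

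Let $\omega_1$ be a smooth, strictly positive Fourier multiplier equal to $\omega$ for $|\mathbf k|\ge1$. On compact $\Sigma$, take $\omega_1=\omega$. For now, define the amplitude $z$ using $\omega_1$.

The equation for $(z,\bar z)$ is a first-order pseudodifferential system with generator $\mathcal A_\theta(t)$ and propagator $\mathcal U_\theta(t)$. Its principal symbol is smoothly diagonalizable. It has two distinct imaginary eigenvalues of constant multiplicity, one for each sheet of the light cone. For $t\le0$, the system is diagonal up to a smoothing operator.

We use two standard results [15]; see [16] for their use with the Klein-Gordon field.

1. *Decoupling.* There are an elliptic operator $S_\theta(t)$ of order zero and a block-diagonal operator $\mathcal B_\theta(t)$ of order one such that $\partial_tS+S\mathcal A-\mathcal BS$ is smoothing. Each block of $\mathcal B$ has one of the two eigenvalues as its scalar principal symbol.
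2. *Egorov's theorem.* Conjugation by the propagator of such a block maps pseudodifferential operators of order one to operators of order one.

Both are proved by recursive constructions of symbols, which depend smoothly on parameters. The symbol of $S$ at time $t$ depends only on the derivatives of the symbol of $\mathcal A$ at that time. We can therefore take $S_\theta(0)=1$, with $S_\theta(t_1)$ independent of $\theta$.

Let $V_\theta(t)$ be the propagator of $\mathcal B_\theta$. Write $\equiv$ for equality up to a smoothing operator that is smooth in the parameters. Duhamel's formula gives $S\,\mathcal U_\theta(t_1)\equiv V_\theta(t_1)$, where $S=S_\theta(t_1)$. The remainder is smooth in $\theta$ because each parameter derivative of a propagator costs only one spatial derivative.

Since $R_\theta^{-1}R_{\theta'}=\mathcal U_\theta(t_1)^{-1}\mathcal U_{\theta'}(t_1)$, it follows that

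$$
R_\theta^{-1}R_{\theta'}\equiv V_\theta(t_1)^{-1}V_{\theta'}(t_1),\qquad
R_\theta^{-1}\partial_jR_\theta\equiv\int_0^{t_1}dt\,V_\theta(t)^{-1}\,\partial_j\mathcal B_\theta(t)\,V_\theta(t).
\tag{A2}
$$

Both right sides are block diagonal, so the antilinear parts on the left are smoothing. By Egorov's theorem, $A_j(\theta)$ is a smooth family of operators of order one. The commutator $[\omega_1,A_j]$ also has order one, because $\omega_1$ has scalar principal symbol. On compact $\Sigma$, this proves (a) and (b).

On $\mathbb R^3$, we must still treat large distances and small frequencies. Let $Z$ be either $R_\theta^{-1}R_{\theta'}-1$ or $R_\theta^{-1}\partial_jR_\theta$. Acting on Cauchy data, $Z=\chi Z\chi$ for a fixed compactly supported cutoff $\chi$, by finite propagation speed.

The kernels of $\omega_1^{\pm1/2}$ decay rapidly. Acting on amplitudes, $Z$ is therefore bounded between Sobolev spaces with arbitrary polynomial weights on both sides, with the loss of at most one derivative. Interpolation shows that its smoothing antilinear part has a Schwartz kernel. Composing $Z$ on either side with a smooth low-frequency cutoff also gives a Schwartz kernel.

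Restoring $\omega$ in place of $\omega_1$ replaces $Z$ by $(1+Y')Z(1+Y)$. Here $Y$ and $Y'$ are real-linear multipliers, supported in $|\mathbf k|\le1$ and of size $O(|\mathbf k|^{-1/2})$. Consequently the antilinear part of $Z$, and every term containing $Y$ or $Y'$, has a momentum-space kernel bounded by

$$
C_s\,(1+|\mathbf k|^{-1/2})(1+|\mathbf k'|^{-1/2})(1+|\mathbf k|+|\mathbf k'|)^{-s}
\tag{A3}
$$

for every $s$. The same holds for parameter derivatives.

Such kernels remain square integrable after multiplication by $\omega^{-1/2}$, or by any positive power of $\omega$, on each side. This is because $|\mathbf k|^{-1}$ is locally square integrable in three dimensions.

Up to a kernel obeying (A3), $A_j$ is an operator of order one cut off on both sides to $|\mathbf k|\ge1$. In that range $\omega=\omega_1$, and the usual Sobolev bounds apply. This proves (a) and (b) on $\mathbb R^3$.

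For the electromagnetic field, apply this result to the wave equation $(d\delta+\delta d)\mathsf A=0$ for the vector potential. Its relative Cauchy evolution preserves the Lorenz condition. It also preserves the subspace of Lorenz-gauge solutions with vanishing field strength.

The physical operators are therefore $\Pi_\perp Z\iota$, where $\iota$ includes transverse data with vanishing time component and $\Pi_\perp$ projects onto such data. Both maps are bounded and commute with $\omega$ and with complex conjugation. Statements (a) and (b) carry over.

## Appendix B: Estimates on Fock space

Write $d\Gamma(A)$ for the second quantization of $A$, so that $\hat H=d\Gamma(\omega)$. Define

$$
\hat P(A,K)=d\Gamma(A)+\tfrac12\big(\hat a^\dagger K\hat a^\dagger+\hat a\bar K\hat a\big).
$$

*Relative bounds.* On each sector of fixed particle number,

$$
d\Gamma(A)^\dagger d\Gamma(A)=\sum_iA_i^\dagger A_i+\sum_{i\ne l}A_i^\dagger A_l ,
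$$

where the indices now label particles. With $c=\|(A,K)\|_*$, the first sum is at most $c^2\sum_i(\omega_i+\omega_i^2)$ and the second at most $c^2\sum_{i\ne l}\omega_i\omega_l$. The total is at most $c^2(\hat H+\hat H^2)$.

The Cauchy-Schwarz inequality and the commutation relations give

$$
\|\hat a\bar K\hat a\,\psi\|\le\|\omega^{-1/2}K\omega^{-1/2}\|_{\rm HS}\,\|\hat H\psi\|,
$$

$$
\|\hat a^\dagger K\hat a^\dagger\psi\|^2=\|\hat a\bar K\hat a\,\psi\|^2+4\langle\psi,d\Gamma(KK^\dagger)\psi\rangle+2\|K\|_{\rm HS}^2\|\psi\|^2 .
$$

Since $KK^\dagger\le\|\omega^{-1/2}K\|^2\omega$, we conclude that

$$
\|\hat P(A,K)\psi\|\le C\,\|(A,K)\|_*\,\|(\hat H+1)\psi\| .
\tag{B1}
$$

The commutator of $\hat H$ with $\hat P(A,K)$ has coefficients $[\omega,A]$ and $\pm(\omega K+K\omega)$. The same estimates, together with (b), prove (P2).

*Differentiability.* A bounded symplectic map $z\mapsto\alpha z+\beta\bar z$ with Hilbert-Schmidt $\beta$ is unitarily implementable. Its implementer takes the vacuum to a multiple of $\exp(\frac12\hat a^\dagger\beta\bar\alpha^{-1}\hat a^\dagger)|0\rangle$ [17]. By (a), $\hat U_\theta$ therefore exists and has nonzero vacuum expectation.

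Apply this formula to $R_\theta^{-1}R_{\theta+\eta}$, for small $\eta\in\mathbb R^d$. By (a), $\beta=i\eta\cdot K(\theta)+o(\eta)$ in Hilbert-Schmidt norm. The operator $\alpha$ is unitary up to $O(|\eta|^2)$ and tends strongly to one. Hence

$$
\hat U_\theta^\dagger\hat U_{\theta+\eta}|0\rangle
=e^{i\gamma}\big(1+\tfrac i2\,\hat a^\dagger(\eta\cdot K)\hat a^\dagger\big)|0\rangle+o(\eta).
$$

Our phase convention fixes $\gamma=\eta\cdot c(\theta)+o(\eta)$, where

$$
c_j(\theta)=-\frac{\operatorname{Re}\langle0|\hat U_\theta\,\hat a^\dagger K_j\hat a^\dagger|0\rangle}{2\langle0|\hat U_\theta|0\rangle}.
$$

For smooth $z$, we can now differentiate $\hat U_\theta\hat D(z)|0\rangle=\hat D(R_\theta z)\hat U_\theta|0\rangle$. Equation (3.1) and the Weyl relation give

$$
\begin{aligned}
\hat U_\theta^\dagger\partial_j\hat U_\theta\,\hat D(z)|0\rangle
&=i\hat D(z)\big[Q_j(\theta;z)+\hat a^\dagger(A_jz+K_j\bar z)+\tfrac12\hat a^\dagger K_j\hat a^\dagger+c_j\big]|0\rangle\\
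&=i\big[\hat P(A_j,K_j)+c_j\big]\hat D(z)|0\rangle .
\end{aligned}
$$

In particular $\hat U_\theta$ is strongly continuous, so $c_j$ is continuous. Also $c_j(0)=0$.

The span of these coherent states is dense and invariant under $e^{-it\hat H}$, so it is a core for $\hat H$. By Eq. (B1), the integrated identity extends to $\operatorname{Dom}\hat H$. With (b), this proves (P1) for $\hat P_j(\theta)=\hat P(A_j,K_j)+c_j$.

*The energy inequality.* We use a known lower bound for quadratic Hamiltonians [18] and include its short proof. Put $A=n\cdot A(0)$, $K=n\cdot K(0)$, and $M=(w(n)+\delta)\omega-A$.

The classical inequality $n\cdot Q(z)\le w(n)H(z)$, applied to $e^{i\alpha}z$ for all real $\alpha$, implies

$$
M\ge\delta\omega,\qquad|\langle z,K\bar z\rangle|\le\langle z,Mz\rangle .
$$

The symmetric kernel $M^{-1/2}K\bar M^{-1/2}$ therefore has operator norm at most one.

For a normalized state, let $x=\langle d\Gamma(M)\rangle$, and let $y=\|M^{-1/2}K\|_{\rm HS}^2$. Apply the Cauchy-Schwarz inequality to the operators $M^{1/2}\hat a$ and $M^{-1/2}K\hat a^\dagger$, and commute once in the second factor. This gives

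$$
|\langle\hat a^\dagger K\hat a^\dagger\rangle|\le\sqrt{x(x+y)}\le x+y/2 .
$$

Since $y\le\|\omega^{-1/2}K\|_{\rm HS}^2/\delta$, it follows that

$$
n\cdot\hat P\le\big(w(n)+\delta\big)\hat H+\frac{\|\omega^{-1/2}K\|_{\rm HS}^2}{2\delta},
$$

which is (P3). All three properties persist, with adjusted constants, for $N$ copies and in the presence of an ancilla.
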